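\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\dof}{dof}
\DeclareMathOperator{\tr}{tr}

\title{Rigidity and global rigidity up to one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $d\ge4$, no deterministic polynomial-time test is known for the generic rigidity or global rigidity of a graph in $\R^d$. We solve both problems up to a shift of the dimension by one. For every fixed $d$, we give a deterministic polynomial-time algorithm which proves either that a given graph is globally rigid in $\R^d$ or that it is not rigid in $\R^{d+1}$. If the graph is rigid in $\R^{d+1}$, we also construct an infinitesimally rigid integer framework of it in $\R^d$. In addition, we give an explicit counting condition which is sufficient for global rigidity in $\R^d$ and necessary for rigidity in $\R^{d+1}$. The underlying structural fact is that a graph which is not globally rigid in $\R^d$ has a torso $H$ with more than $|V(H)|/(2(d+2)^2)$ degrees of freedom in $\R^{d+1}$. The proofs combine a degree count for matrix pencils with a local estimate of the rank.
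\end{abstract}

\maketitle

\section{Introduction}

All graphs are finite and simple. A {\bf framework} in $\R^d$ is a graph $G=(V,E)$ together with a map $p:V\to\R^d$. It is {\bf generic} if the coordinates of $p$ are algebraically independent over $\mathbb Q$. Its {\bf rigidity matrix} $R(G,p)$ is the matrix of the linear map that sends $g:V\to\R^d$ to $(\langle p_u-p_v,g_u-g_v\rangle)_{uv\in E}$. We write $r(G,p)$ for the rank of this matrix and $r_d(G)$ for its rank at a generic $p$, which is also the maximum over all real or complex $p$. A {\bf basis} of $G$ in $\R^d$ is a set of edges whose rows form a basis of the row space at a generic $p$. We have $r_d(K_n)=\sum_{i=0}^{n-1}\min\{i,d\}$, and this equals $dn-\binom{d+1}2$ for $n\ge d$. The number of {\bf degrees of freedom} of an $n$-vertex graph $G$ is
$$\dof_d(G)=r_d(K_n)-r_d(G).$$
The graph is {\bf rigid} in $\R^d$ if $\dof_d(G)=0$; by \cite{AsRo78}, this means that its generic frameworks have no nontrivial continuous motion. A framework is {\bf infinitesimally rigid} if $r(G,p)=r_d(K_n)$. The graph is {\bf globally rigid} in $\R^d$ if each of its generic frameworks in $\R^d$ is determined up to congruence by its edge lengths.

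The central problem of the subject is to recognize these graphs. In the plane, rigidity was characterized by Pollaczek-Geiringer \cite{Poll27} and Laman \cite{Lama70}, and by Lov\'asz and Yemini \cite{LoYe82} in terms of covers. Global rigidity in the plane was characterized by Jackson and Jord\'an \cite{JaJo05}, using a theorem of Connelly \cite{Conn05}. For rigidity in $\R^3$, two recent preprints give a good characterization \cite{Graver26}, which builds on the work of Clinch, Jackson and Tanigawa \cite{CJT22}, and a deterministic polynomial-time algorithm \cite{Alg26}. Both properties have randomized polynomial-time tests in every dimension \cite{GHT10}. For $d\ge4$, neither a deterministic polynomial-time test nor a good characterization is known.

Much work has therefore gone into sufficient conditions. Gu, Meng, Rolek, Wang and Yu \cite{GMRWY21} proved that a graph is globally rigid in $\R^2$ if it is 3-connected and essentially 9-connected, or 4-connected and essentially 6-connected. In arbitrary dimension, the following theorem settled a conjecture from \cite{LoYe82}.

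\begin{thm}[Vill\'anyi \cite{Vill25}]\label{thVill}
Every $d(d+1)$-connected graph is globally rigid in $\R^d$.
\end{thm}

Such conditions are far from necessary. The next one is necessary up to one dimension, but it has been no easier to test than rigidity itself.

\begin{thm}[Jord\'an \cite{Jord17}, using a theorem of Tanigawa \cite{Tani15}]\label{thJord}
Every graph that is rigid in $\R^{d+1}$ is globally rigid in $\R^d$.
\end{thm}

We show that the hypothesis of Theorem~\ref{thJord} is needed only approximately, and we use this to obtain a counting condition and a deterministic algorithm in every dimension.

For a nonempty set $B\subseteq V(G)$, the {\bf torso} of $G$ on $B$ is the graph on $B$ in which two vertices are adjacent if $G$ has a path between them with no internal vertex in $B$. It is obtained by {\bf eliminating} the vertices outside $B$ one at a time, where eliminating $v$ means making $N(v)$ a clique and then deleting $v$. A torso of a torso of $G$ is a torso of $G$. Torsos of rigid graphs are rigid, by (\ref{eqSimp}) below.

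\begin{thm}\label{thTorso}
Let $d\ge1$. If every torso $H$ of $G$ satisfies
$$\dof_{d+1}(H)\le\frac{|V(H)|}{2(d+2)^2},$$
then $G$ is globally rigid in $\R^d$.
\end{thm}

Since Theorem~\ref{thTorso} tolerates an error that is linear in $|V(H)|$, the rank can be replaced by a local count. A {\bf tour} of length $j$ in $H$ is a sequence $\tau=(e_1,v_1,\dots,e_j,v_j)$ of edges and vertices, with repetitions allowed, such that $v_i$ is an end of both $e_i$ and $e_{i+1}$, where $e_{j+1}=e_1$. Write $e_i=v_iu_i$ and $e_{i+1}=v_iw_i$. Let $c_d(\tau)$ be the constant term of the Laurent polynomial
$$\prod_{i=1}^j\ \sum_{l=1}^d\,(z_{v_i,l}-z_{u_i,l})(z_{v_i,l}^{-1}-z_{w_i,l}^{-1}).$$
This integer depends only on $d$ and on which of the vertices $u_i,v_i,w_i$ coincide. Define
$$\rho_{d,k}(H)=\sum_{j=1}^k\frac{(-1)^{j-1}}{(8d)^j}\binom kj\sum_{\tau\text{ of length }j}\frac{c_d(\tau)}{\deg(v_1)\cdots\deg(v_j)}.$$

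\begin{thm}\label{thCount}
Let $d\ge1$ and $k=(10d+10)^{4(d+2)^3}$. The condition
$$\rho_{d+1,k}(H)\ge r_{d+1}(K_{|V(H)|})-\frac{|V(H)|}{2(d+2)^2}\qquad\text{for every torso $H$ of $G$}$$
is sufficient for $G$ to be globally rigid in $\R^d$, and necessary for $G$ to be rigid in $\R^{d+1}$.
\end{thm}

Note that $k$ does not depend on the graph. As in the cover condition of \cite{LoYe82}, a single violated count certifies failure.

Our main results are the next two theorems. In both, $f$ denotes a computable function and the exponent of $n$ is an absolute constant.

\begin{thm}\label{thReal}
There is a deterministic algorithm which, given an $n$-vertex graph $G$, an integer $d\ge1$ and a rational $\varepsilon\in(0,1]$, finds in time $f(d,\varepsilon)n^{O(1)}$ a map $p:V(G)\to\Z^d$ with
$$r(G,p)\ge r_d(G)-\varepsilon\dof_{d+1}(G).$$
In particular, if $G$ is rigid in $\R^{d+1}$, then $(G,p)$ is infinitesimally rigid in $\R^d$.
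\end{thm}

\begin{thm}\label{thAlg}
There is a deterministic algorithm which, given an $n$-vertex graph $G$ and an integer $d\ge1$, runs in time $f(d)n^{O(1)}$ and correctly asserts one of the following:
\begin{enumerate}[\rm(i)]
\item $G$ is globally rigid, and hence rigid, in $\R^d$;
\item $G$ is not rigid in $\R^{d+1}$.
\end{enumerate}
\end{thm}

When both statements hold, either may be returned. For a non-complete graph, run the algorithm for $d=1,2,\dots$ until it first asserts (ii). The largest dimension in which $G$ is rigid, and the largest in which it is globally rigid, then both lie in $\{d-1,d\}$ (every graph counts as globally rigid in $\R^0$). By comparison, the connectivity test given by Theorem~\ref{thVill} has $d(d+1)$ in place of $d+1$ in (ii). As far as we know, Theorem~\ref{thAlg} is new for every $d\ge4$. Replacing $d+1$ by $d$, with rigidity alone in (i), is the exact recognition problem, which we do not solve. Our function $f(d)$ is doubly exponential in a power of $d$.

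The main new tool is Lemma~\ref{lemKey}. Several other ingredients come from earlier work. Bl\"aser, Jindal and Pandey \cite{BJP18} approximate the rank of any matrix of linear forms within a factor $1-\varepsilon$ in deterministic time $n^{O(1/\varepsilon)}$, but such an approximation alone cannot detect one degree of freedom. Our estimate of $\rho_{d,k}$ adapts the determinant argument of L\"uck \cite{Luck94}, and uses a random vertex ordering as in \cite{Vill25}. Peled \cite{Pele26} used local spectral methods to find the asymptotic rank of locally tree-like graphs. The substitution in Lemma~\ref{lemPoints} is of the kind used by Klivans and Spielman \cite{KlSp01}. The potential in our local search is modelled on that of Geelen \cite{Geel99}.

Theorems~\ref{thTorso} and~\ref{thCount} are proved in Sections 2 and 3, and Theorems~\ref{thReal} and~\ref{thAlg} in Section 4. Section 5 gives examples that limit possible improvements of Theorem~\ref{thTorso}.

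\medskip
We write $[n]=\{1,\dots,n\}$, and logarithms are natural. For $C\subseteq V(G)$, let $N(C)$ be the set of vertices outside $C$ with a neighbor in $C$, and let $N[C]=C\cup N(C)$. A vertex is {\bf simplicial} if its neighbors form a clique, and $b(G)$ denotes the number of vertices that are not simplicial. Points in $\R^d$ are in {\bf general position} if any $d+1$ or fewer of them are affinely independent. We use the following known facts. For (a) and (b) see \cite{TaWh85}, for (c) see \cite{Whit83}, and for (d) see \cite{Tani15}.

\begin{lemma}\label{lemKnown}
Let $v$ be a vertex of a graph $G$.
\begin{enumerate}[\rm(a)]
\item $r_d(G)\ge r_d(G-v)+\min\{\deg v,d\}$. If $v$ is simplicial and $p$ is in general position in $\R^d$, then $r(G,p)=r(G-v,p)+\min\{\deg v,d\}$.
\item If $\deg v\ge d+1$ and $u,w$ are distinct neighbors of $v$, then $r_d(G)\ge r_d(G-v+uw)+d$.
\item If $G$ is rigid in $\R^{d+1}$, then $G-v$ is rigid in $\R^d$.
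\item If $\deg v\ge d+1$, $G-v$ is rigid in $\R^d$, and the graph obtained by eliminating $v$ is globally rigid in $\R^d$, then $G$ is globally rigid in $\R^d$.
\end{enumerate}
\end{lemma}

By (a), every simplicial vertex $v$ satisfies
\begin{equation}\label{eqSimp}
\dof_d(G-v)\le\dof_d(G),\quad\text{with equality if }\deg v\ge d.
\end{equation}

\section{The proof of Theorem \ref{thTorso}}

We work in homogeneous coordinates. Let $F$ be a graph on $[n]$. A {\bf configuration} is a map $q:[n]\to\R^m$. We regard it as an $n\times m$ matrix with rows $q_v$ and columns $q^i$, and write $\|q\|$ for the largest absolute value of an entry. Let $K(F,q)$ be the space of all $f:[n]\to\R^m$ such that
\begin{equation}\label{eqHom}
\langle q_u,f_v\rangle+\langle q_v,f_u\rangle=0\qquad\text{whenever $uv\in E(F)$ or $u=v$},
\end{equation}
and let $\kappa(F,q)=\dim K(F,q)$. Multiplying $q_v$ and $f_v$ by the same nonzero number preserves (\ref{eqHom}), so rescaling a row of $q$ does not change $\kappa$.

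Suppose that $q_v=(1,p_v)$ with $p_v\in\R^d$. The equations with $u=v$ say that $f_v=(-\langle p_v,g_v\rangle,g_v)$ for some $g_v\in\R^d$. The other equations then become $\langle p_u-p_v,g_u-g_v\rangle=0$. Hence
\begin{equation}\label{eqKappa}
\kappa(F,(1,p))=dn-r(F,p).
\end{equation}
We call $F$ {\bf $q$-closed} if $\kappa(F+e,q)<\kappa(F,q)$ for every non-edge $e$.

\begin{lemma}\label{lemKey}
Let $q:[n]\to\Z^m$ and $\gamma:[n]\to\Z^{m+1}$, and let $F$ be a $q$-closed graph with
$$b(F)>m\big(\kappa(F,\gamma)-\kappa(F,q)\big).$$
Then there is $q':[n]\to\Z^m$ with $\kappa(F,q')<\kappa(F,q)$. Such a $q'$, with $\|q'\|\le(mn)^{O(1)}\max\{\|q\|,\|\gamma\|\}$, can be found in deterministic polynomial time.
\end{lemma}

The idea is to move the configuration along a line and measure the degree of the resulting curve of kernels. On a suitable line, each non-simplicial vertex contributes at least one to this degree. On the other hand, each of the $m$ columns contributes at most $\kappa(F,\gamma)-\kappa(F,q)$.

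We first recall some linear algebra. Let $M(x)$ be a matrix with $N$ columns whose entries are real polynomials in several variables $x$. Its {\bf corank} $k$ is the dimension of its kernel over $\R(x)$, which is the minimum of $\dim\ker M(x)$ over real $x$. Its {\bf Pl\"ucker vector} $\Pi(x)$ consists of the Pl\"ucker coordinates of that kernel, scaled to be polynomials with no common factor. We use three properties.

\begin{enumerate}[(P1)]
\item At a real point $x$ with $\Pi(x)\ne0$, the vector $\Pi(x)$ represents a $k$-dimensional subspace of $\ker M(x)$, by continuity. This subspace depends analytically on $x$.
\item The restriction of $\Pi$ to an affine hyperplane is not identically zero, since the entries have no common factor. If the restriction of $M$ still has corank $k$, then by (P1) the restriction of $\Pi$ is a polynomial multiple of its Pl\"ucker vector.
\item If the entries of $M$ have degree at most $2$, then those of $\Pi$ have degree at most $2N$. Indeed, up to signs and a common factor, they are the maximal minors of a row basis of $M$.
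\end{enumerate}

A {\bf pencil} is a matrix $M_0+sM_1$ in one variable $s$. Its {\bf degree} is the largest degree of an entry of its Pl\"ucker vector.

\begin{claim}\label{clKron}
Let $M(s)$ be a pencil of corank $k$ and degree $\delta$. The spaces $\ker M(s)$, taken over all real $s$ for which they have dimension $k$, span a space of dimension $k+\delta$. For an integer pencil, $k$ and $\delta$ can be computed in polynomial time.
\end{claim}

\begin{proof}
We use Kronecker's normal form \cite[Chapter XII]{Gant59}. After constant invertible row and column operations, the pencil is block diagonal. There are $k$ blocks whose kernels are spanned by vectors $(1,s,\dots,s^{\delta_i})$, where $\delta_1,\dots,\delta_k\ge0$. The other blocks are injective for all but finitely many $s$. Hence $\delta=\sum_i\delta_i$, and the span has dimension $\sum_i(\delta_i+1)=k+\delta$.

The kernel has dimension greater than $k$ for at most $N$ values of $s$, and any $N$ other values give the whole span. So it suffices to compute the kernels at $s=0,\dots,2N$.
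\end{proof}

\begin{claim}\label{clSpec}
Let $M(s,t_1,t_2)$ have $N$ columns, with entries that are integer polynomials of total degree at most $2$ and of degree at most $1$ in $s$. Let $k$ be its corank and $\Pi$ its Pl\"ucker vector. There is a nonzero polynomial $h(t_1,t_2)$ of degree at most $12N^2$ such that the pencil $M(\cdot,t_1,t_2)$ has corank $k$ and degree $\deg_s\Pi$ whenever $h(t_1,t_2)\ne0$. Consequently, in polynomial time we can find $t_1,t_2\in\{0,\dots,12N^2\}$ for which this pencil has corank $k$ and degree at least $\deg_s\Pi$.
\end{claim}

\begin{proof}
Regard all entries as polynomials in $s$. Let $h_1$ be a nonzero coefficient of a nonzero minor of $M$ of order $N-k$. Let $g_1$ be a nonzero entry of $\Pi$ of largest degree in $s$, and let $h_2$ be its leading coefficient. If $\deg_sg_1=0$, put $h_3=1$. Otherwise choose a real linear combination $g_2$ of the entries of $\Pi$ which is divisible by no irreducible factor of $g_1$. This is possible because each factor excludes only a proper subspace of the combinations. Let $h_3\ne0$ be the resultant of $g_1$ and $g_2$ with respect to $s$.

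By (P3), $h=h_1h_2h_3$ has degree at most $2N+2N+8N^2\le12N^2$. Where $h\ne0$, the pencil has corank $k$, and the entries of $\Pi(\cdot,t_1,t_2)$ have no common root and have largest degree $\deg_s\Pi$. For the last assertion, note that $h$ does not vanish on the whole grid. Using Claim~\ref{clKron}, choose a grid point that minimizes the corank and, subject to this, maximizes the degree.
\end{proof}

Now let $F,q,\gamma$ be as in Lemma~\ref{lemKey}, and put $k=\kappa(F,q)$. We apply the terms corank, Pl\"ucker vector, pencil and degree to families of configurations through the matrix of the system (\ref{eqHom}). This matrix is linear in the configuration and has $N=mn$ columns.

\begin{claim}\label{clComb}
In polynomial time we can find an integer configuration $x$ such that the pencil $x+sq$ either has corank less than $k$, or has corank $k$ and degree at least $b(F)$.
\end{claim}

\begin{proof}
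For each non-simplicial vertex $v$, choose two non-adjacent neighbors $i,j$ of $v$ and put $y_v=q_i+q_j$. For simplicial $v$ put $y_v=0$. Recall that the vertices are the integers $1,\dots,n$, and define
$$Q_v(s,t)=(s-v)q_v+ty_v\qquad(v\in[n]).$$
For $s\notin[n]$ we have
\begin{equation}\label{eqScale}
K(F,Q(s,0))=\big\{\big((s-u)f_u\big)_{u\in[n]}:f\in K(F,q)\big\}.
\end{equation}
So $Q$ has corank at most $k$. By Claim~\ref{clSpec} we may assume that its corank is $k$, and it suffices to show that its Pl\"ucker vector $\Pi$ satisfies $\deg_s\Pi\ge b(F)$. By (P2), $\Pi(s,0)$ is not identically zero. It is therefore enough to prove that $\Pi(v,0)=0$ for every non-simplicial vertex $v$.

Suppose that $\Pi(v,0)\ne0$, and let $i,j$ be the chosen neighbors of $v$. Since $F$ is $q$-closed, there is $f\in K(F,q)$ with
\begin{equation}\label{eqMoves}
\langle q_i,f_j\rangle+\langle q_j,f_i\rangle\ne0.
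\end{equation}
For $(s,t)$ near $(v,0)$, let $Z(s,t)\subseteq K(F,Q(s,t))$ be the subspace given by (P1). For $s\ne v$, the space $Z(s,0)$ equals the space (\ref{eqScale}), as both have dimension $k$. By continuity, $g(0)=((v-u)f_u)_{u\in[n]}$ lies in $Z(v,0)$. Let $g(t)$ be the orthogonal projection of $g(0)$ onto $Z(v,t)$. It is analytic in $t$ and $g_v(0)=0$, so $g_v(t)=ta+O(t^2)$ for some $a\in\R^m$.

The pair $Q(v,t),g(t)$ satisfies (\ref{eqHom}), and $Q_v(v,t)=ty_v$. Take the coefficient of $t^2$ in the equation for the vertex $v$, and the coefficient of $t$ in the equations for the edges $vi$ and $vj$. After dividing the latter two by $v-i$ and $v-j$, we get
$$\langle y_v,a\rangle=0,\qquad\langle y_v,f_i\rangle+\langle q_i,a\rangle=0,\qquad\langle y_v,f_j\rangle+\langle q_j,a\rangle=0.$$
Since $y_v=q_i+q_j$, these give $\langle q_i+q_j,f_i+f_j\rangle=0$. But $\langle q_i,f_i\rangle=\langle q_j,f_j\rangle=0$, which contradicts (\ref{eqMoves}).
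\end{proof}

Let $q^{[i]}$ be obtained from $q$ by replacing all columns after the $i$th by zero. Thus $q^{[m]}=q$ and $q^{[0]}=0$.

\begin{claim}\label{clColumn}
Let $i\in[m]$, and let $x$ be an integer configuration such that the pencil $x+sq^{[i]}$ has corank $k$ and degree $\delta$. In polynomial time we can find an integer configuration $x'$ such that the pencil $x'+sq^{[i-1]}$ either has corank less than $k$, or has corank $k$ and degree at least $\delta-(\kappa(F,\gamma)-k)$.
\end{claim}

\begin{proof}
Append the column $q^i$ to $x+sq^{[i-1]}$ and add $t\gamma$, to obtain the family
$$P(s,t)=\big(x+sq^{[i-1]},\ q^i\big)+t\gamma$$
with $m+1$ columns. Let $Q(s,c,t)$ be obtained from $P(s,t)$ by adding $c$ times the last column to the $i$th column and then deleting the last column. Its entries have total degree at most $2$, and degree at most $1$ in each of $s$ and $c$. For fixed integers $c,t$, it has the form $x'+sq^{[i-1]}$.

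We have $Q(s,s,0)=x+sq^{[i]}$, so $Q$ has corank at most $k$. By Claim~\ref{clSpec} we may assume that its corank is $k$. Let $\Pi$ be its Pl\"ucker vector. Applying (P2) first to $t=0$ and then to $c=s$ gives
\begin{equation}\label{eqSplit}
\delta\le\deg_s\Pi+\deg_c\Pi.
\end{equation}

Since $P(s,t)/t\to\gamma$ as $t\to\infty$, we have $\kappa(F,P(s,t))\le\kappa(F,\gamma)$ for all $(s,t)$ outside a proper algebraic subset of $\R^2$. By Claim~\ref{clSpec}, with $c$ as the variable of the pencil, we can fix such a point $(s,t)$ for which $Q(s,\cdot,t)$ has corank $k$ and degree $\deg_c\Pi$.

If $f\in K(F,Q(s,c,t))$, then $(f,cf^i)\in K(F,P(s,t))$, because $\langle Q_u,f_v\rangle=\langle P_u,(f_v,cf_v^i)\rangle$ for all $u,v$. Hence all the kernels of this pencil lie in the projection of the single space $K(F,P(s,t))$ onto the first $m$ columns. By Claim~\ref{clKron},
$$k+\deg_c\Pi\le\kappa(F,\gamma).$$
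With (\ref{eqSplit}), this gives $\deg_s\Pi\ge\delta-(\kappa(F,\gamma)-k)$. Claim~\ref{clSpec} now supplies suitable integers $c$ and $t$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemKey}]
Apply Claim~\ref{clComb}, and then Claim~\ref{clColumn} for $i=m,m-1,\dots,1$, stopping if a pencil of corank less than $k$ appears. If none appears, the last pencil has degree at least $b(F)-m(\kappa(F,\gamma)-k)>0$. This is impossible, because that pencil is constant. So we find a pencil of corank less than $k$, and its value at one of $s=0,\dots,N$ is the required $q'$. Each of the at most $m+1$ steps adds at most $N^{O(1)}\max\{\|q\|,\|\gamma\|\}$ to $\|x\|$. This gives the bounds on $\|q'\|$ and on the running time.
\end{proof}

A pair $e$ of vertices is {\bf linked} in $F$ in $\R^d$ if $r_d(F+e)=r_d(F)$. The {\bf $d$-closure} of a graph is obtained by adding all linked pairs as edges. It has the same rank $r_d$ as the graph.

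\begin{lemma}\label{lemGap}
Let $F$ be the $d$-closure of a graph which has at least $d+1$ vertices and is not rigid in $\R^d$. Then $b(F)\le(d+1)(d+\dof_{d+1}(F))$.
\end{lemma}

\begin{proof}
Let $V(F)=[n]$. Choose $p:[n]\to\Z^d$ and $p':[n]\to\Z^{d+1}$ at which every graph on $[n]$ has its generic rank, and put $q=(1,p)$ and $\gamma=(1,p')$. Then $F$ is $q$-closed. Moreover, $q$ minimizes $\kappa(F,\cdot)$. Indeed, the minimum is attained on a dense set, hence at a configuration with no zero in its first column, and we may rescale its rows and use (\ref{eqKappa}). By Lemma~\ref{lemKey} and (\ref{eqKappa}),
$$b(F)\le(d+1)\Big(\tbinom{d+2}2+\dof_{d+1}(F)-\tbinom{d+1}2-\dof_d(F)\Big).$$
Since $\dof_d(F)\ge1$, the lemma follows.
\end{proof}

We now prove Theorem~\ref{thTorso}. Put $D=d+1$, and let $G$ be a counterexample with as few vertices as possible. Let $V=V(G)$ and $n=|V|$. Clearly $G$ is not complete.

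\begin{claim}\label{clConn}
$G$ is $D$-connected, and $n\ge D+2$.
\end{claim}

\begin{proof}
Otherwise two non-adjacent vertices $x,y$ are separated by a set $S$ with $|S|\le d$. The torso $H$ on $S\cup\{x,y\}$ is not complete and has at most $D+1$ vertices. So $\dof_D(H)\ge1$, contrary to the hypothesis.
\end{proof}

A basis $I$ of $G$ in $\R^D$ has fewer than $Dn$ edges. Choose a vertex $v$ whose set $W$ of neighbors in $I$ satisfies $|W|\le2D-1$. The graph obtained by eliminating $v$ satisfies the hypothesis of the theorem, so it is globally rigid in $\R^d$. By Claim~\ref{clConn} and Lemma~\ref{lemKnown}(d), $G-v$ is not rigid in $\R^d$.

Let $F$ be the $d$-closure of $G-v$. Let $F'$ be obtained from $F$ by adding $v$ and joining it to $W$, and put $t=\dof_D(F')$. By Lemma~\ref{lemKnown}(c), $t\ge1$. Also $\dof_D(F)\le t+|W|-D\le t+d$. Let $B$ consist of $v$, the set $W$, and the non-simplicial vertices of $F$. By Lemma~\ref{lemGap},
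\begin{equation}\label{eqB}
|B|\le2D+D(2d+t)=D(2D+t)<2(d+2)^2\,t.
\end{equation}

\begin{claim}\label{clLinked}
If $C$ is a component of $G-B$, then every pair in $N_G[C]$ is linked in $F'$ in $\R^D$.
\end{claim}

\begin{proof}
The vertices of $C$ are simplicial in $F$, and adjacent simplicial vertices have the same closed neighborhood. So all vertices of $C$ have the same closed neighborhood $X$ in $F$. The set $X$ is a clique of $F$ containing $N_G[C]-v$. We may therefore assume that $vx\in E(G)$ for some $x\in C$, and it remains to link $v$ to every vertex of $X$.

The pair $vx$ is linked in $F'$, since $I\subseteq E(F')$. As $x\notin W$, the vertex $x$ is simplicial in $F'$, with neighborhood $X-x$. By Lemma~\ref{lemKnown}(a),
$$r_D(F'-x)+\min\{|X|,D\}\le r_D(F'+vx)=r_D(F')=r_D(F'-x)+\min\{|X|-1,D\}.$$
Hence $|X|\ge D+1$ and $r_D(F'+vx)=r_D(F'-x)+D$. For $u\in X-x$, Lemma~\ref{lemKnown}(b) applied to the vertex $x$ of $F'+vx$ now gives $r_D(F'-x+vu)\le r_D(F'-x)$. So $vu$ is linked in $F'-x$, and thus in $F'$.
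\end{proof}

Let $G^+$ be obtained from $G$ by making $N_G[C]$ a clique for every component $C$ of $G-B$. By Claim~\ref{clLinked} and the inclusion $I\subseteq E(F')$, every edge of $G^+$ is linked in $F'$. Hence $\dof_D(G^+)\ge t\ge1$. In particular, no set $N_G[C]$ equals $V$, so $|N_G(C)|\ge D$ by Claim~\ref{clConn}. Thus every vertex outside $B$ is simplicial in $G^+$ and has at least $D$ neighbors in $B$. Deleting these vertices from $G^+$ leaves the torso $H$ of $G$ on $B$. By (\ref{eqSimp}) and (\ref{eqB}),
$$\dof_D(H)=\dof_D(G^+)\ge t>\frac{|V(H)|}{2(d+2)^2}.$$
This contradicts the hypothesis and proves Theorem~\ref{thTorso}. \qed

\section{The proof of Theorem \ref{thCount}}

\begin{lemma}\label{lemLocal}
For every $n$-vertex graph $H$ and all integers $d\ge1$ and $k\ge2$,
$$0\le r_d(H)-\rho_{d,k}(H)\le\frac{2d\log(10d)}{\log k}\,n.$$
\end{lemma}

To obtain a bound that does not depend on the degrees, we need to know that a dense graph has many bases.

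\begin{claim}\label{clBases}
The number $\beta$ of bases of $H$ in $\R^d$ satisfies
$\displaystyle\beta\ge\prod_{v\in V(H)}\Big(\frac{\deg v+1}{2e(d+1)}\Big)^d$.
\end{claim}

\begin{proof}
Order the vertices, and let $a_v$ be the number of neighbors of $v$ that precede $v$. At each vertex choose a set of at most $d$ edges to earlier vertices. By Lemma~\ref{lemKnown}(a), the rows of the chosen edges are generically independent. A choice at $v$ can be specified by a $d$-tuple whose entries are edges or blanks, and each choice arises from at most $(d+1)^d$ tuples. So there are at least $((a_v+1)/(d+1))^d$ choices at $v$.

In a uniformly random order, $a_v+1$ is uniform on $[\deg v+1]$, so the mean of $\log(a_v+1)$ is at least $\log(\deg v+1)-1$. Hence some order gives at least $\prod_v\big((\deg v+1)/(e(d+1))\big)^d$ independent edge sets. Each lies in a basis, and a basis has at most $2^{dn}$ subsets.
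\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemLocal}]
Let $z=(z_{v,l})$, for $v\in V(H)$ and $l\in[d]$, consist of complex numbers of modulus one. Write $\mathbb E$ for the mean over this torus. Let $\Delta$ be the diagonal matrix with entry $\max\{\deg v,1\}$ in each of the $d$ positions belonging to $v$, and define
$$A(z)=\frac1{8d}R(H,z)\Delta^{-1}R(H,z)^*,\qquad T(z)=\tr\big(I-(I-A(z))^k\big).$$
Explicitly,
\begin{equation}\label{eqA}
A(z)_{e,e'}=\frac1{8d}\sum_{v\in e\cap e'}\frac1{\deg v}\sum_{l=1}^d(z_{v,l}-z_{u,l})(z_{v,l}^{-1}-z_{w,l}^{-1}),
\end{equation}
where $e=vu$ and $e'=vw$ in each term. Expanding the trace shows that $\rho_{d,k}(H)$ is the constant term of $T$. Thus $\rho_{d,k}(H)=\mathbb E\,T$.

For $g:V(H)\to\mathbb C^d$, the Cauchy--Schwarz inequality gives
$$|R(H,z)\Delta^{-1/2}g|^2\le\sum_{uv\in E(H)}4d\cdot2\Big(\frac{|g_u|^2}{\deg u}+\frac{|g_v|^2}{\deg v}\Big)\le8d\,|g|^2.$$
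So the eigenvalues of $A(z)$ lie in $[0,1]$, and exactly $r(H,z)$ of them are nonzero. With $r=r_d(H)$, it follows that
\begin{equation}\label{eqT}
T(z)\le r(H,z)\le r.
\end{equation}
This proves the first inequality.

Let $\lambda_1,\dots,\lambda_r$ be the $r$ largest eigenvalues of $A(z)$. They are positive for almost every $z$. For $\lambda\in(0,1]$ we have $\log(1/\lambda)=\sum_{j\ge1}(1-\lambda)^j/j\ge(1-\lambda)^k\log k$. Hence
\begin{equation}\label{eqLog}
r-T(z)=\sum_{i=1}^r(1-\lambda_i)^k\le-\frac{\log(\lambda_1\cdots\lambda_r)}{\log k}.
\end{equation}

Fix $r$ generically independent columns of the rigidity matrix. For each basis $J$ of $H$, the minor $P_J(z)$ on these columns and the rows $J$ is a nonzero integer polynomial, because the rows $J$ span the generic row space. The product $\lambda_1\cdots\lambda_r$ is the sum of the principal minors of $A(z)$ of order $r$. By the Cauchy--Binet formula,
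$$\lambda_1\cdots\lambda_r\ge(8d)^{-dn}\prod_v(\deg v+1)^{-d}\sum_J|P_J(z)|^2.$$
Every nonzero integer polynomial $P$ satisfies $\mathbb E\log|P|\ge0$, by Jensen's formula applied to one variable at a time. The inequality between the arithmetic and geometric means therefore gives $\mathbb E\log\sum_J|P_J|^2\ge\log\beta$. By Claim~\ref{clBases},
$$-\mathbb E\log(\lambda_1\cdots\lambda_r)\le dn\log\big(16e\,d(d+1)\big)\le2dn\log(10d).$$
Taking the mean of (\ref{eqLog}) proves the second inequality.
\end{proof}

For the value of $k$ in Theorem~\ref{thCount}, Lemma~\ref{lemLocal} shows that every graph $H$ satisfies
$$r_{d+1}(H)-\frac{|V(H)|}{2(d+2)^2}\le\rho_{d+1,k}(H)\le r_{d+1}(H).$$
If $G$ is rigid in $\R^{d+1}$, then so are its torsos, and the left inequality gives the stated condition. If the condition holds, then the right inequality gives the hypothesis of Theorem~\ref{thTorso}. This proves Theorem~\ref{thCount}. \qed

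\section{The proofs of Theorems \ref{thReal} and \ref{thAlg}}

We first construct one point set that is nearly generic for all graphs at once.

\begin{lemma}\label{lemPoints}
Given $n$, $d$ and a rational $\eta$ with $0<\eta<1/(d+1)$, one can construct in deterministic time $f(d,\eta)n^{O(1)}$ a map $\pi:[n]\to\Z^d$ such that every graph $F$ on $[n]$ satisfies
$$r(F,\pi)\ge r_d(F)-\eta\,b(F).$$
\end{lemma}

\begin{proof}
Put $k=(10d)^{\lceil4d/\eta\rceil}$ and $N=dn$, and let $\ell$ be the least prime with $\ell\ge2^{k+1}nN/\eta$. Index the $N$ coordinates of $n$ points by $j=0,\dots,N-1$. For $0\le a<\ell$, let $w_j(a)\in\{0,\dots,\ell-1\}$ be the residue of $a^j$ modulo $\ell$, where $0^0=1$. Define
$$\Gamma_j(x,y)=\sum_{a=0}^{\ell-1}y^{w_j(a)}\prod_{\substack{0\le a'<\ell\\a'\ne a}}(x-a'),\qquad L=N!\,(2\ell\cdot\ell!)^N.$$
Let the $j$th coordinate of $\pi$ be $\Gamma_j\big(L+1,(L+1)^{N\ell}\big)$. It can be computed in time $(N\ell)^{O(1)}$. We first show that every graph $H$ with $V(H)\subseteq[n]$ satisfies
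\begin{equation}\label{eqNear}
r(H,\pi)\ge r_d(H)-\eta|V(H)|.
\end{equation}

Let $A$ and $T$ be as in the proof of Lemma~\ref{lemLocal}. By the norm of a Laurent polynomial we mean the sum of the absolute values of its coefficients. By (\ref{eqA}), the norms of the entries in any row of $A$ sum to at most $1$. So the nonconstant part of $T$ has norm at most $2^k|E(H)|\le2^kn|V(H)|$. All its exponents have absolute value at most $k<\ell$.

Let $\zeta$ be a primitive $\ell$th root of unity. Choose $a,c\in\{0,\dots,\ell-1\}$ independently and uniformly, and put $z_j=\zeta^{cw_j(a)}$. The mean of a nonconstant monomial $\prod_jz_j^{\mu_j}$ of $T$ is the probability that $\sum_j\mu_ja^j\equiv0\pmod\ell$, which is at most $N/\ell$. By Lemma~\ref{lemLocal}, the mean of $T(z)$ is therefore at least
$$\rho_{d,k}(H)-2^kn|V(H)|N/\ell\ge r_d(H)-\eta|V(H)|.$$
By (\ref{eqT}), some pair $a,c$ gives $r(H,z)\ge r_d(H)-\eta|V(H)|$.

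The vector $\Gamma(a,\zeta^c)$ is a nonzero scalar multiple of this $z$. So some minor of $R(H,\Gamma(x,y))$ of order $r(H,z)$ is a nonzero integer polynomial. Its norm is at most $L$, and its degree in $x$ is less than $N\ell$. It therefore remains nonzero after the substitution $y=x^{N\ell}$. A nonzero integer root of an integer polynomial divides its lowest nonzero coefficient, so $L+1$ is not a root. This proves (\ref{eqNear}).

Since $\eta(d+1)<1$, inequality (\ref{eqNear}) shows that the rows of any complete graph on at most $d+1$ vertices are independent at $\pi$. An affine dependence $(\alpha_u)$ among its points would give the row dependence $(\alpha_u\alpha_v)_{uv}$. Hence $\pi$ is in general position. By Lemma~\ref{lemKnown}(a), deleting a simplicial vertex does not change $r_d(F)-r(F,\pi)$, and the other simplicial vertices remain simplicial. Apply (\ref{eqNear}) to the subgraph induced by the $b(F)$ non-simplicial vertices of $F$.
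\end{proof}

\begin{proof}[Proof of Theorem~\ref{thReal}]
Let $V(G)=[n]$, $m=d+1$ and $\eta=\varepsilon/(4m^2)$. Let $\pi_d$ and $\pi_{d+1}$ be given by Lemma~\ref{lemPoints} in dimensions $d$ and $d+1$. If $n\le d$, then $p=\pi_d$ has the generic rank, so assume $n\ge d+1$. Put $\gamma_0=(1,\pi_d)$ and $\gamma=(1,\pi_{d+1})$.

We maintain a configuration $q:[n]\to\Z^m$ with no zero in its first column, starting from $q=\gamma_0$. Let $\mathcal H$ consist of $G$ and the graphs $G+e$ for all non-edges $e$, and put $\Psi(q)=\sum_{H\in\mathcal H}\kappa(H,q)$. In each round, let $F$ be obtained from $G$ by adding all pairs $e$ with $\kappa(G+e,q)=\kappa(G,q)$. Then $K(F,q)=K(G,q)$, and $F$ is $q$-closed. Apply the first of the following rules that is applicable.

\begin{enumerate}[(R1)]
\item If $\kappa(F,\gamma_0)<\kappa(F,q)$, let $q'=\gamma_0$.
\item If $b(F)>m(\kappa(F,\gamma)-\kappa(F,q))$, let $q'$ be given by Lemma~\ref{lemKey}.
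\item Otherwise, stop.
\end{enumerate}

After (R1) or (R2) we have $\kappa(F,q')<\kappa(F,q)$. Replace $q$ by $q''=q+tq'$, where $t$ is the least positive integer for which $q''$ has no zero in its first column and
$$\kappa(F,q'')\le\kappa(F,q'),\qquad\kappa(H,q'')\le\kappa(H,q)\quad\text{for all }H\in\mathcal H.$$
Each requirement holds outside the roots of a nonzero polynomial in $t$ of degree at most $mn$. For the requirement on $F$, take a largest minor that is nonzero at $q'$; its value there is the leading coefficient in $t$. Hence $t=O(mn^3)$.

We claim that $\Psi(q'')<\Psi(q)$. Otherwise $\kappa(H,q'')=\kappa(H,q)$ for all $H\in\mathcal H$. Then $\kappa(G+e,q'')=\kappa(G,q'')$ for every edge $e$ of $F$, and so
$$\kappa(F,q'')=\kappa(G,q'')=\kappa(G,q)=\kappa(F,q),$$
a contradiction. There are therefore $O(mn^3)$ rounds. Each multiplies $\max\{\|q\|,\|\gamma_0\|,\|\gamma\|\}$ by at most $(mn)^{O(1)}$, so the total time is $f(d,\varepsilon)n^{O(1)}$.

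Consider the final $q$ and $F$. Rescale the rows of $q$ to the form $(1,p_v)$, and multiply $p$ by a common denominator to make it integral. By (\ref{eqKappa}) and Lemma~\ref{lemPoints},
$$\kappa(F,q)\ge\tbinom{d+1}2,\qquad\kappa(F,\gamma)\le\tbinom{d+2}2+\dof_{d+1}(G)+\eta\,b(F).$$
Since (R2) does not apply, $b(F)\le m(m+\dof_{d+1}(G)+\eta\,b(F))$. As $m\eta\le1/2$, this gives $b(F)\le2m(m+\dof_{d+1}(G))$. Since (R1) does not apply, $r(G,p)=r(F,p)\ge r(F,\pi_d)$. Hence
$$r_d(G)-r(G,p)\le r_d(F)-r(F,\pi_d)\le\eta\,b(F)\le\varepsilon\,\frac{m+\dof_{d+1}(G)}{2m}.$$
If $\dof_{d+1}(G)\ge1$, the right side is at most $\varepsilon\dof_{d+1}(G)$. If $\dof_{d+1}(G)=0$, the right side is less than $1$, so the integer on the left is $0$. In that case $G$ is also rigid in $\R^d$, so $(G,p)$ is infinitesimally rigid.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thAlg}]
Start with $H=G$ and repeat the following step. If $H$ is complete, assert (i). Otherwise, for every vertex $v$ of degree at least $d+1$ in $H$, apply Theorem~\ref{thReal} to $H-v$ with $\varepsilon=1/(d+1)$. If the resulting framework is infinitesimally rigid for some $v$, eliminate one such $v$ from $H$. If there is no such $v$, assert (ii). This uses at most $n^2$ calls to Theorem~\ref{thReal}.

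If the algorithm asserts (i), then $G$ is globally rigid in $\R^d$, by Lemma~\ref{lemKnown}(d) applied to the eliminations in reverse order.

Now suppose that $G$ is rigid in $\R^{d+1}$. Every graph $H$ that occurs is a torso of $G$, so it is rigid in $\R^{d+1}$. If $H$ is not complete, then it has at least $d+3$ vertices and minimum degree at least $d+1$. Some vertex $v$ has degree at most $2d+1$ in a basis of $H$ in $\R^{d+1}$, and then
$$\dof_{d+1}(H-v)\le(2d+1)-(d+1)=d.$$
So the framework found for $H-v$ has rank greater than $r_d(H-v)-1$. By Lemma~\ref{lemKnown}(c), $H-v$ is rigid in $\R^d$, and hence this framework is infinitesimally rigid. Thus the algorithm does not assert (ii).
\end{proof}

When the algorithm asserts (i), the order of elimination and the integer frameworks form a certificate, which can be checked by at most $n$ rank computations.

\section{Graphs that limit improvements of Theorem \ref{thTorso}}

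We first show that the conclusion of Theorem~\ref{thTorso} cannot be strengthened to rigidity in $\R^{d+1}$, however small the positive constant in the hypothesis is made. Delete an edge $xy$ from $K_{d+1}$, and add $n\ge1$ pairwise non-adjacent vertices, each joined to all $d+1$ original vertices. Call the resulting graph $G_n$. By Lemma~\ref{lemKnown}(a), $G_n+xy$ is rigid in $\R^{d+1}$ and its rows are generically independent. So $\dof_{d+1}(G_n)=1$.

Eliminating $x$ or $y$ from $G_n$ leaves a complete graph. Eliminating any other vertex adds the edge $xy$, and so leaves a torso of $G_n+xy$. Hence every proper torso of $G_n$ is rigid in $\R^{d+1}$. For $\varepsilon>0$ and $n\ge1/\varepsilon$, every torso $H$ of $G_n$ thus satisfies $\dof_{d+1}(H)\le\varepsilon|V(H)|$, although $G_n$ is not rigid in $\R^{d+1}$.

Next, the constant must tend to zero as $d$ grows. The graph $K_{d+2}-e$ is not globally rigid in $\R^d$, since an end of $e$ can be reflected in the hyperplane through its $d$ neighbors. It has one degree of freedom in $\R^{d+1}$, and all its proper torsos are complete. So Theorem~\ref{thTorso} is false with $1/(d+2)$ in place of $1/(2(d+2)^2)$. We do not know whether it holds with every constant smaller than $1/(d+2)$.

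\begin{thebibliography}{99}

\bibitem{AsRo78}
L. Asimow and B. Roth, The rigidity of graphs, Trans. Amer. Math. Soc. 245 (1978) 279--289.

\bibitem{BJP18}
M. Bl\"aser, G. Jindal and A. Pandey, A deterministic PTAS for the commutative rank of matrix spaces, Theory Comput. 14 (2018), Article 3.

\bibitem{CJT22}
K. Clinch, B. Jackson and S. Tanigawa, Abstract 3-rigidity and bivariate $C_2^1$-splines II: Combinatorial characterization, Discrete Anal. (2022), Paper 3.

\bibitem{Conn05}
R. Connelly, Generic global rigidity, Discrete Comput. Geom. 33 (2005) 549--563.

\bibitem{Gant59}
F. R. Gantmacher, {\it The Theory of Matrices}, Vol. 2, Chelsea, New York, 1959.

\bibitem{Geel99}
J. F. Geelen, Maximum rank matrix completion, Linear Algebra Appl. 288 (1999) 211--217.

\bibitem{GHT10}
S. J. Gortler, A. D. Healy and D. P. Thurston, Characterizing generic global rigidity, Amer. J. Math. 132 (2010) 897--939.

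\bibitem{GMRWY21}
X. Gu, W. Meng, M. Rolek, Y. Wang and G. Yu, Sufficient conditions for 2-dimensional global rigidity, arXiv:2106.08539 (2021).

\bibitem{JaJo05}
B. Jackson and T. Jord\'an, Connected rigidity matroids and unique realizations of graphs, J. Combin. Theory Ser. B 94 (2005) 1--29.

\bibitem{Jord17}
T. Jord\'an, Extremal problems and results in combinatorial rigidity, Proc. 10th Japanese-Hungarian Symposium on Discrete Mathematics and Its Applications, Budapest, 2017.

\bibitem{KlSp01}
A. Klivans and D. Spielman, Randomness efficient identity testing of multivariate polynomials, Proc. 33rd ACM Symposium on Theory of Computing (2001) 216--223.

\bibitem{Lama70}
G. Laman, On graphs and rigidity of plane skeletal structures, J. Engrg. Math. 4 (1970) 331--340.

\bibitem{LoYe82}
L. Lov\'asz and Y. Yemini, On generic rigidity in the plane, SIAM J. Algebr. Discrete Methods 3 (1982) 91--98.

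\bibitem{Luck94}
W. L\"uck, Approximating $L^2$-invariants by their finite-dimensional analogues, Geom. Funct. Anal. 4 (1994) 455--481.

\bibitem{Pele26}
Y. Peled, On the $d$-rigidity phase transition in random graphs, arXiv:2605.25711 (2026).

\bibitem{Poll27}
H. Pollaczek-Geiringer, \"Uber die Gliederung ebener Fachwerke, Z. Angew. Math. Mech. 7 (1927) 58--72.

\bibitem{Tani15}
S. Tanigawa, Sufficient conditions for the global rigidity of graphs, J. Combin. Theory Ser. B 113 (2015) 123--140.

\bibitem{TaWh85}
T.-S. Tay and W. Whiteley, Generating isostatic frameworks, Structural Topology 11 (1985) 21--69.

\bibitem{Vill25}
S. Vill\'anyi, Every $d(d+1)$-connected graph is globally rigid in $\R^d$, J. Combin. Theory Ser. B 173 (2025) 1--13.

\bibitem{Whit83}
W. Whiteley, Cones, infinity and 1-story buildings, Structural Topology 8 (1983) 53--70.

\bibitem{Alg26}
{\it A deterministic polynomial time algorithm for generic rigidity in 3 dimensions}, preprint, arXiv:2612.38174 (2026).

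\bibitem{Graver26}
{\it A proof of Graver's maximality conjecture}, preprint, arXiv:2612.32313 (2026).

\end{thebibliography}
\end{document}
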